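\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\newcommand{\tH}{t_\mathrm{h}}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}

\begin{document}

\title{Gaussian Work Distributions of a Pulsed Colloidal Particle Require a
  Harmonic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider an overdamped colloidal particle driven out of equilibrium by a
  time-symmetric pulse of a uniform force. We prove that the applied work is
  Gaussian if and only if the confining potential is harmonic. One pulse of any
  amplitude and duration suffices, provided that it is rectangular or starts to
  vary analytically at its midpoint. In every other smooth confining potential
  the cumulants of the work grow factorially. For a particle at a wall, a
  single-humped pulse never yields Gaussian work, whatever the position
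  dependence of the mobility.
\end{abstract}

\maketitle

On the scale of a colloidal particle, the work spent in changing an external
potential is a random quantity~\cite{seki98,seif12}. Its distribution obeys the
Jarzynski relation~\cite{jarz97} and the Crooks relation~\cite{croo00}, which
hold for any potential and leave its shape largely open. The distribution is
Gaussian for a harmonic trap with a moving center~\cite{mazo99}, and it
approaches a Gaussian for slow driving~\cite{spec04}. Blickle {\it et
al.}~\cite{blic06} applied a time-symmetric pulse of light pressure to a particle
near a wall. They measured a non-Gaussian distribution, reproduced three of its
moments numerically, and regarded such behavior as generic for non-harmonic
potentials. Later work has provided exact solutions for special
potentials~\cite{spec11,ryab13}, the asymptotics of the
tails~\cite{enge09,nick11,holu15}, and the corrections to the Gaussian for slow
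driving~\cite{hopp13,xu26}. These results concern particular potentials or
particular limits. They do not exclude that some anharmonicity, for instance one
confined to a bounded region, produces exactly Gaussian work at a finite driving
speed.

In this Letter, we show that for time-symmetric force pulses there is no such
exception. {\it Generically} non-Gaussian thus becomes {\it always}
non-Gaussian. To our knowledge, this converse of the harmonic result has not been
established before. The proof is not perturbative and makes no assumption on the
form of the anharmonicity. We first show that a Gaussian distribution of the
total work forces the work in each half of the pulse to be Gaussian for every
position of the particle at the midpoint. This step already settles the geometry
of Ref.~\cite{blic06}. We then show that the mean of this conditional work is
linear in the position. Finally, we deduce that the Boltzmann factor extends to
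an entire function without zeros, which leaves only the parabola.

We measure energies in units of $k_\mathrm{B}T$ and time from the midpoint of the
pulse, which lasts from $-\tH$ to $\tH$. The particle moves on the real line in
the potential
\begin{equation}
  V(z,t)=U(z)+f(t)z, \qquad f(t)=f(-t).
  \label{eq:pot}
\end{equation}
Here, $U$ is any smooth function with $Z=\int dz\,e^{-U}<\infty$. The protocol
$f$ is piecewise continuously differentiable, may have finitely many jumps, and
vanishes before and after the pulse. The particle starts from the equilibrium
distribution $e^{-U}/Z$. With the diffusion coefficient scaled to one, the
Langevin equation and the work read
\begin{equation}
  dz=-V'(z,t)\,dt+\sqrt2\,dB, \qquad W=\int z(t)\,df(t),
  \label{eq:lang}
\end{equation}
where $B$ is a Wiener process and a prime denotes $\partial_z$. We assume that
the pulse is either rectangular or is given just after its midpoint by a
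non-constant convergent power series,
\begin{equation}
  f(t)=f(0)+f_qt^q+\cdots \qquad (0\leq t\leq t_0,\quad q\geq1,\quad f_q\neq0).
  \label{eq:prot}
\end{equation}
Sinusoidal and triangular pulses are examples. Away from the midpoint, the
protocol is not restricted further. Our main result is that, for any one such
pulse,
\begin{equation}
  \text{$W$ is Gaussian}\quad\Longleftrightarrow\quad
  U(z)=\tfrac12k(z-\bar z)^2+\text{const},\quad k>0.
  \label{eq:main}
\end{equation}

The implication from right to left is the known one, since $W$ is then a linear
functional of a Gaussian process. The converse does not follow from
nonlinearity alone. Consider the potential $U(z-y(t))+\dot y(t)z$ with $\dot
y(\pm\tH)=0$, which is the time reverse of a shortcut to
isothermality~\cite{li17}. Integrating by parts and inserting the Langevin
equation gives $W=\int\dot y^2dt-\sqrt2\int\dot y\,dB$, which is Gaussian for
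every $U$. The form~\eqref{eq:pot} of the driving must therefore enter the proof.

We begin by cutting the trajectory at $t=0$. Let $V_0(z)=V(z,0)$, and let
$p_z(dw)$ be the distribution of the work in the second half of the pulse for a
particle with $z(0)=z$. The second half of the protocol is the time reverse of
the first. By the Crooks relation for path weights~\cite{croo00}, a first half
that ends in $dz$ and requires the work $-\tilde w$ thus has the probability
$Z^{-1}e^{-V_0(z)}dz\,e^{-\tilde w}p_z(d\tilde w)$. The two halves are
independent once $z(0)$ is given, and $W=w-\tilde w$. With
$\eta_z(dw)=e^{-w/2}p_z(dw)$, the work distribution therefore obeys
\begin{equation}
  e^{-W/2}P(W)=\int\frac{dz}{Z}\,e^{-V_0(z)}
  \iint\eta_z(dw)\,\eta_z(d\tilde w)\,\delta(W-w+\tilde w).
  \label{eq:rp}
\end{equation}
The right hand side is even in $W$, which is the detailed fluctuation theorem
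tested in Ref.~\cite{blic06}. In addition, each $z$ contributes a non-negative
measure whose Fourier transform $|\hat\eta_z(\omega)|^2$ is non-negative as well.
This is an instance of reflection positivity~\cite{oste73}.

Suppose from now on that $W$ is Gaussian with variance $2\sigma^2>0$. The left
hand side of Eq.~\eqref{eq:rp} is then proportional to $e^{-W^2/4\sigma^2}$.
Restricting the $z$ integral to a measurable set $J$ lowers both this function
and its Fourier transform. The restricted integral $P_J$ hence satisfies
\begin{equation}
  0\leq P_J(W)\leq Ce^{-W^2/4\sigma^2}, \qquad
  0\leq\hat P_J(\omega)\leq Ce^{-\sigma^2\omega^2}.
  \label{eq:hardy}
\end{equation}
Here and below, $C$ denotes constants that may change from line to line. Hardy's
uncertainty principle~\cite{hard33} states that a function obeying these two
bounds is a multiple of $e^{-W^2/4\sigma^2}$. Since $J$ is arbitrary, we find
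$|\hat\eta_z(\omega)|^2=\hat\eta_z(0)^2e^{-\sigma^2\omega^2}$ for almost every
$z$, first for rational $\omega$ and then for all $\omega$ by continuity. By
Cram\'er's theorem~\cite{cram36}, two independent variables whose difference is
Gaussian are Gaussian themselves. Thus $\eta_z$, and with it $p_z$, is Gaussian
with variance $\sigma^2$,
\begin{equation}
  \int p_z(dw)\,e^{-\lambda w}=e^{-\lambda m(z)+\lambda^2\sigma^2/2},
  \label{eq:cond}
\end{equation}
for some function $m$ and all complex $\lambda$. For $\sigma=0$, the same
conclusion follows directly from Eq.~\eqref{eq:rp}. This use of Hardy's principle
is known from the theory of positive-definite functions~\cite{jami09}, and an
analogous argument has recently been applied to exchangeable
sequences~\cite{zhen26}.

So far we have used only the Markov property, detailed balance, and the symmetry
of the protocol. Equation~\eqref{eq:cond} therefore also holds in the presence of
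a wall and for a position-dependent diffusion coefficient. In the experiment of
Ref.~\cite{blic06}, the potential has the form~\eqref{eq:pot} and $z$ is bounded
from below by the wall. If the pulse is single-humped, i.e., monotonic on each
half, the work $\int z\,df$ in the second half is bounded on one side. Since it
is not deterministic, this contradicts Eq.~\eqref{eq:cond}. The total work is
thus non-Gaussian for every surface potential, mobility profile, pulse amplitude,
and pulse duration.

For a rectangular pulse, Eq.~\eqref{eq:cond} also implies Eq.~\eqref{eq:main}.
The work in the second half is then $-f(0)z(\tH)$. The transition density from
$z$ to $y$ during the time $\tH$ must hence be proportional to
$\exp\{-[y-M(z)]^2/2v\}$ with a constant $v>0$. By detailed balance,
$V_0(z)+[y-M(z)]^2/2v$ is symmetric in $z$ and $y$. Applying
$\partial_z\partial_y$ shows that $M'$ is constant, and $V_0$ is therefore
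quadratic.

For the pulses~\eqref{eq:prot}, we need the generating function
\begin{equation}
  \psi(z,t,\lambda)=\mean{e^{-\lambda\int_t^{\tH}z\,df}\,\Big|\,z(t)=z}
  =e^{\lambda f(t)z}\chi(z,t,\lambda)
\end{equation}
at complex times. Integration by parts shows that $\chi$ is the conditional
average of $\exp(\lambda\int_t^{\tH}f\,dz)$. It equals one at $t=\tH$ and solves
the backward equation, whose weak form in $L^2(e^{-U}dz)$ is
\begin{equation}
  \frac{d}{dt}\int dz\,e^{-U}\chi\bar h
  =\mathfrak a_t(\chi,h)\equiv\int dz\,e^{-U}(\chi'+\lambda f\chi)
  \left[\bar h'+(1-\lambda)f\bar h\right]
  \label{eq:weak}
\end{equation}
for test functions $h$. No growth condition on $U$ is needed here. The process
does not explode since $Z<\infty$ and $f$ is bounded, so that
Eq.~\eqref{eq:weak} follows by exhausting the line with intervals with absorbing
ends. For $c$ in a compact subset of the open right half plane and bounded
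complex $f$, Young's inequality yields
\begin{equation}
  \operatorname{Re}\left[c\,\mathfrak a_t(\chi,\chi)\right]\geq
  \tfrac12(\operatorname{Re}c)\|\chi'\|^2-C(1+|\lambda|^2)\|\chi\|^2.
  \label{eq:coer}
\end{equation}
By Lions' theorem~\cite{lion72}, a parabolic equation whose form is bounded on
the corresponding Sobolev space and obeys such an inequality has a unique
solution. The solution operator is the inverse of a bounded linear map and hence
depends holomorphically on any parameter on which the form does.

We now shrink $t_0$ until the series~\eqref{eq:prot} converges for $|t|<2t_0$.
Near $t=0$, the symbol $f$ will henceforth denote this series. For complex
$|t|\leq t_0/2$, we solve Eq.~\eqref{eq:weak} along the straight segment from
$t_0$ to $t$, treating the end point as a parameter~\cite{ange90}.
Equation~\eqref{eq:coer} applies with $c=t_0-t$. Together with Gr\"onwall's
lemma, it shows that $\chi$ is holomorphic in $t$ and entire in $\lambda$, with
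\begin{equation}
  \|\chi(\cdot,t,\lambda)\|\leq e^{C(1+|\lambda|^2)}.
  \label{eq:bound}
\end{equation}
The radius of the disc in $t$ does not depend on $\lambda$, which will be
essential. The same bound holds at all real times during the pulse. For real
$\lambda$ and $0\leq t\leq t_0$, the solution is positive and, by parabolic
regularity, smooth. Equation~\eqref{eq:cond} therefore holds for all $z$ with a
smooth $m$.

Next, we show that $m$ is linear. We introduce $s=-t$, $\mu=\lambda-1/2$, and
$\Delta(s)=f(-s)-f(0)=\Delta_qs^q+\cdots$ with $\Delta_q\neq0$. The function
$\phi=e^{-V/2}\psi$ obeys
\begin{equation}
  \partial_s\phi=\phi''-\VV\phi, \qquad \VV=Q-\mu z\,\partial_s\Delta,
  \label{eq:schr}
\end{equation}
where
\begin{equation}
  Q(z,s)=Q_0(z)+\tfrac12\Delta V_0'(z)+\tfrac14\Delta^2, \qquad
  Q_0=\tfrac14V_0'^2-\tfrac12V_0''.
  \label{eq:Q}
\end{equation}
We use the local gradient estimate of Li and Yau (Theorem 1.2 of
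Ref.~\cite{liya86}, with their parameter set to $1+\alpha$) in the following
form. Let $\phi>0$ solve $\partial_s\phi=\phi''-\VV\phi$ for $|z-z_0|\leq2\ell$
during a time $t_0$, with $|\VV'|\leq\gamma_1$ and $|\VV''|\leq\gamma_2$. At
$z_0$ and at the end of this time, $S=\ln\phi$ then satisfies
\begin{equation}
  -S''\leq\alpha S'^2+C_0\left(\frac1{\alpha\ell^2}+\frac1{t_0}
    +\gamma_1^{2/3}+\gamma_2^{1/2}\right)
  \label{eq:ly}
\end{equation}
for all $0<\alpha\leq1$, with a universal constant $C_0$. We apply this estimate
to $-t_0\leq s\leq0$. At $s=0$, Eq.~\eqref{eq:cond} gives
$S=-V_0/2-\lambda m+\text{const}$. For fixed $\ell$ and large real $\lambda$, we
have $\gamma_1=O(|\lambda|)$ and $\gamma_2=O(1)$. Choosing
$\alpha=1/(\ell|\lambda|)$, dividing by $|\lambda|$, and letting
$\lambda\to\pm\infty$, we obtain $|m''|\leq(m'^2+C_0)/\ell$ at $z_0$. Since $z_0$
and $\ell$ are arbitrary,
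\begin{equation}
  m(z)=m_0+m_1z.
\end{equation}

The dependence of $\phi(z,0)$ on $\lambda$ is now explicit and can be divided
out. With $b(s)=\Delta(s)-m_1$, we write
\begin{equation}
  \phi=\exp\left[-\lambda m_0+\tfrac12\lambda^2\sigma^2+\mu b(s)z
    +\mu^2\int_0^sb^2\right]a(z,s,\mu).
\end{equation}
Equation~\eqref{eq:schr} becomes
\begin{equation}
  \partial_sa=a''+2\mu b\,a'-Qa, \qquad
  a(z,0,\mu)=g(z)\equiv e^{-[V_0(z)+m_1z]/2}.
  \label{eq:a}
\end{equation}
By Eq.~\eqref{eq:bound}, the norm of $a$ in $L^2(K)$ is at most
$e^{C(1+|\mu|^2)}$ for any compact interval $K$, all complex $\mu$, and
$|s|\leq t_0/2$. The function $\beta(s)=\int_0^sb$ vanishes at $s=0$ to the order
\begin{equation}
  \nu=1\quad(m_1\neq0), \qquad \nu=q+1\quad(m_1=0).
\end{equation}
The coefficient $a_j$ of $\mu^j$ obeys $\partial_sa_j=a_j''-Qa_j+2ba_{j-1}'$ and
vanishes at $s=0$ for $j\geq1$. By induction, $a_j=O(s^{\nu j})$. Hence
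$a_j/(2\beta)^j$ is holomorphic in a disc $|s|\leq r$ in which $\beta$ has no
other zero, and we can expand
\begin{equation}
  a=\sum_{l,j\geq0}A_{lj}(z)\,s^l(x-z)^j, \qquad x\equiv z+2\mu\beta(s).
  \label{eq:exp}
\end{equation}
Cauchy's estimate on the circles $|\mu|=\sqrt j$ and $|s|=r$ gives
\begin{equation}
  \|A_{lj}\|_{L^2(K)}\leq Cr^{-l}(C/j)^{j/2} \qquad (j\geq1).
  \label{eq:cauchy}
\end{equation}
In particular, $\sum_j\|A_{lj}\|_{L^2(K)}R^j$ converges for every $R$. We
conclude that {\it for almost every real $z$, each of the functions
$A_l(z,x)=\sum_jA_{lj}(z)(x-z)^j$ is entire in $x$}.

On the other hand, the $A_l$ can be calculated. In the independent variables
$z$, $x$, and $s$, Eq.~\eqref{eq:a} for $A=\sum_ls^lA_l$ reads
\begin{equation}
  s\,\partial_sA+\theta(s)(z-x)\partial_zA=s(\DD^2-Q)A,
  \label{eq:A}
\end{equation}
with $\DD=\partial_z+\partial_x$ and
$\theta=sb/\beta=\nu+\sum_{i\geq1}\theta_is^i$. The coefficient of $s^l(x-z)^j$
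expresses $(l+\nu j)A_{lj}$ through lower coefficients, so that the solution with
$A_{00}=g$ is unique. For $l=0$, it is $A_{0j}=g^{(j)}/j!$.
Equation~\eqref{eq:cauchy} and the Sobolev inequality then give
$|g^{(j)}|/j!\leq C(C/j)^{j/2}$ on $K$. Thus $g$ extends to an entire function of
order at most two, and $A_0=g(x)$. If $g$ has no zeros, Hadamard's factorization
theorem shows that $V_0$ is a polynomial of degree at most two. Together with
$Z<\infty$, this proves Eq.~\eqref{eq:main}. It only remains to exclude complex
zeros of $g$.

The functions $V_0'=-2g'/g-m_1$ and $Q_0$ are meromorphic, with poles only at
the zeros of $g$. Writing $Q=\sum_is^iQ_i$, we have $Q_i=0$ for $0<i<q$ and
$Q_q=\Delta_qV_0'/2$. For $l\geq1$, Eq.~\eqref{eq:A} becomes
$lA_l+\nu(z-x)\partial_zA_l=R_l$ with
\begin{equation}
  R_l=\DD^2A_{l-1}-\sum_{i=0}^{l-1}Q_i(z)A_{l-1-i}
  -\sum_{i=1}^{l-1}\theta_i(z-x)\partial_zA_{l-i},
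  \label{eq:R}
\end{equation}
where we have used $\partial_zA_0=0$. Its solution near $x=z$ is
\begin{equation}
  A_l(z,x)=\int_0^1du\,u^{l-1}R_l\big(x+(z-x)u^\nu,x\big).
  \label{eq:sol}
\end{equation}
We will see that a zero of $g$ produces a branch point in one of the first $q+1$
of these functions.

Consider first $m_1=0$, for which $\nu\geq2$. Equation~\eqref{eq:sol} gives
\begin{equation}
  \frac{g''(x)-A_1(z,x)}{g(x)}=\int_0^1du\,Q_0\big(x+(z-x)u^\nu\big).
  \label{eq:A1}
\end{equation}
Assume that $Q_0$ has a pole of order $j\geq1$ at $x_0$. We choose a real $z$ for
which the $A_l$ are entire and for which the segment from $z$ to $x_0$ contains
no other zero of $g$. For $x=x_0+\epsilon(z-x_0)$ and $\epsilon\to0^+$, the right
hand side is asymptotic to a non-zero multiple of
$\epsilon^{1/\nu-j}\int_0^\infty dv\,(1+v^\nu)^{-j}$. This non-integer power is
impossible, since the left hand side is meromorphic in $x$. Hence $Q_0$ is
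entire, and by Eq.~\eqref{eq:sol} the functions $A_1,\dots,A_q$ are entire in
both variables. At the next order, only the term with $Q_q$ can be singular, and
we find
\begin{equation}
  A_{q+1}=\text{entire}-\frac{\Delta_q\,g(x)}{2(q+1)}\,
  \frac{V_0(z)-V_0(x)}{z-x}.
\end{equation}
Since $A_{q+1}$ is entire in $x$, the function $V_0=-2\ln g$ is meromorphic. Thus
$g$ has no zeros.

Now let $m_1\neq0$, for which $\nu=1$ and $\theta_i=0$ for $0<i<q$. The functions
$E_l=(z-x)^lA_l$ satisfy $E_0=g(x)$ and $E_l(x,x)=0$ for $l\geq1$. Since $\DD$
commutes with $z-x$, Eq.~\eqref{eq:R} yields
\begin{align}
  \partial_zE_l&=(\DD^2-Q_0)E_{l-1} \qquad (1\leq l\leq q),
  \label{eq:E}\\
  \partial_zE_{q+1}&=(\DD^2-Q_0)E_q-\tfrac12\Delta_q(z-x)^qV_0'(z)g(x)
  \nonumber\\
  &\quad-\theta_q\left[(z-x)^q\partial_zE_1-(z-x)^{q-1}E_1\right],
  \label{eq:Eq}
\end{align}
with $Q_0=Q_0(z)$. Each $E_l$ is thus an iterated integral along a path from $x$
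to $z$ that avoids the zeros of $g$. For almost every real $z$, it is entire in
$x$ and therefore takes the same value for all such paths. By the identity
theorem, this independence of the path extends to complex $z$. In particular,
$E_l$ is single-valued when $z$ encircles a zero $x_0$ of $g$. The residue of
Eq.~\eqref{eq:Eq} at $z=x_0$ must hence vanish for all $x$ in a small disc close
to, but not containing, $x_0$.

To find the residue of the first term in Eq.~\eqref{eq:Eq}, we let $F_l$ denote
the solution of Eq.~\eqref{eq:E} continued to all $l$, so that $F_l=E_l$ for
$l\leq q$. We use the coefficients of the formal plane-wave solutions of a
Schr\"odinger operator, whose monodromy is a standard tool in the theory of
integrable potentials~\cite{duis86}. They are defined near $x_0$ by
\begin{equation}
  \xi_0=1, \qquad \xi_{j+1}'=\xi_j''-Q_0\xi_j,
\end{equation}
with any constants of integration. As a formal series in $\varepsilon$,
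\begin{equation}
  \sum_l\varepsilon^lF_l=\sum_j\varepsilon^j\xi_j(z)H^{(j)}, \qquad
  H^{(j)}=(1-2\varepsilon\DD)^{-j}H,
  \label{eq:dress}
\end{equation}
where $H=g(x)+O(\varepsilon)$ solves $\partial_zH=\varepsilon\DD^2H$. Indeed, the
operator $\partial_z-\varepsilon(\DD^2-Q_0)$ maps $\xi_jH^{(j)}$ to
$\xi_j'H^{(j-1)}-\varepsilon\xi_{j+1}'H^{(j)}$, and the sum telescopes to zero.
Each order of $H$ is a polynomial in $z$ and contains one free function of $x$,
which we fix by $F_l(x,x)=0$. Equation~\eqref{eq:dress} therefore states that
\begin{equation}
  F_l=\xi_l(z)g(x)+\sum_{j<l}\xi_j(z)\,\Pi_{lj}(z,x)
\end{equation}
with functions $\Pi_{lj}$ that are polynomial in $z$. Since $F_1,\dots,F_q$ are
single-valued around $x_0$, so are $\xi_1,\dots,\xi_q$ by induction. The residue
of $(\DD^2-Q_0)E_q=\partial_zF_{q+1}$ is then $c_1g(x)$, where $c_1$ is the
residue of $\xi_{q+1}'$ and does not depend on $x$.

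The other two terms are explicit. If $x_0$ is a zero of multiplicity $n\geq1$,
then $V_0'$ has a simple pole with residue $-2n$. The pole of $Q_0$ is at most
double, so that $\xi_1$ has at most a simple pole, whose residue we call $c_2$.
With $E_1=(z-x)g''(x)+[\xi_1(z)-\xi_1(x)]g(x)$, the residue of
Eq.~\eqref{eq:Eq} becomes
\begin{equation}
  g(x)\left[c_1+(q+1)\theta_qc_2\,(x_0-x)^{q-1}+n\Delta_q\,(x_0-x)^q\right].
\end{equation}
The bracket is a polynomial of degree exactly $q\geq1$ and cannot vanish on a
disc. Hence $g$ has no zeros in this case either, which completes the proof of
Eq.~\eqref{eq:main}.

This result has a direct consequence for the cumulants $\mean{W^n}_\mathrm{c}$.
By Eq.~\eqref{eq:bound} at the start of the pulse, the generating function
$\mean{e^{-\lambda W}}$ is entire and of order at most two. If it had no zeros,
its logarithm would be a polynomial of degree at most two and $W$ would be
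Gaussian. For every non-harmonic $U$ and every pulse considered here, it
therefore has a complex zero $\lambda_*$ of smallest modulus. This zero fixes the
radius of convergence of the cumulant series, so that
\begin{equation}
  \limsup_{n\to\infty}\left|\mean{W^n}_\mathrm{c}/n!\right|^{1/n}
  =1/|\lambda_*|>0.
\end{equation}
Such dynamical Lee-Yang zeros, and the factorial growth they cause, are familiar
from counting statistics~\cite{flin13}. Here their absence singles out the
harmonic potential.

In summary, we have proved that a single time-symmetric force pulse,
rectangular or of the form~\eqref{eq:prot}, produces Gaussian work in a harmonic
potential and in no other. The non-Gaussian statistics observed in
Ref.~\cite{blic06} thus cannot be removed by tuning the potential, the amplitude,
or the duration to special finite values. Our argument does not bound the size of
the deviation, and it leaves open flat-topped pulses other than rectangular ones.
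A natural next step is to study protocols without time symmetry and particles
with inertia, for which the positivity in Eq.~\eqref{eq:rp} is not available.

\end{document}
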